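\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\title{A direct proof of the mating theorem for paper-folding curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using self-similar groups, V.~Nekrashevych showed that every closed
paper-folding curve is the image of a Carath\'eodory loop in a mating of two
slices of the Julia set of an endomorphism of the projective plane, and that
these matings are non-autonomous Latt\`es maps. We give a short self-contained
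proof, based on an explicit expanding metric and on Eulerian paths in a square
grid.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the endomorphism
\[F(z,p)=(h_p(z),f(p)),\qquad h_p(z)=\Bigl(\frac{2z}{p+1}-1\Bigr)^2,\qquad
f(p)=\Bigl(\frac{p-1}{p+1}\Bigr)^2,\]
of the complex projective plane, and about the curves one gets by folding a
strip of paper. The relation between the two was found by
V.~Nekrashevych~\cite{nek}. His proof goes through the iterated monodromy group
of $F$, several auxiliary groups, their nuclei (two of which are found by
computer), and their Schreier graphs. Our aim is to prove the relation directly.

We describe the curves first. Halve a strip repeatedly by folding, and record
the directions of the folds by a word $v$ over the alphabet $\{1,-1\}$. When all
creases are opened to right angles, the two halves of the strip are congruent,
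and a quarter turn about the first crease takes one to the other. Put
$a_\e=(1+\e i)/2$ for $\e=\pm1$, and place the ends of the strip at $0$ and $1$.
The strip is then the broken line $D_v:[0,1]\to\C$ given by $D_\emptyset(t)=t$
and
\[D_{\e v}(t)=a_\e D_v(2t),\qquad D_{\e v}(1-t)=1-a_{-\e}D_v(2t)
\qquad(0\le t\le 1/2).\]
Two such strips form a closed polygon $\gamma_v:\T\to\C$, where $\T=\R/\Z$:
\[\gamma_v(t)=D_v(2t),\qquad\gamma_v(t+1/2)=1-D_v(2t)\qquad(0\le t\le 1/2).\]
It encloses a maze of square rooms. Let $\Sigma$ be the space of infinite
sequences $w=\e_0\e_1\ldots$ of signs, and let $\sigma$ be the shift. The
polygons of the beginnings of $w$ converge to the \emph{paper-folding curve}
$\gamma_w$.

The ends and the midpoints of the two strips are the vertices $0,a_{-1},1,a_1$
of a square $Q$. The half-turns about them generate the group
\[H=\{z\mapsto\pm z+b\;:\;b\in(1+i)\Z[i]\}.\]
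The quotient $\C/H$ is a sphere, the \emph{pillowcase}, and the images of the
vertices of $Q$ are its four \emph{corners}. We write $\Gamma_v$ and $\Gamma_w$
for the projections of $\gamma_v$ and $\gamma_w$ to $\C/H$.

Now let $p$ be a point of the Julia set $J(f)$ of $f$, and put $p_n=f^n(p)$. Let
$J(p)$ be the boundary of the set of points with bounded orbits under the
successive maps $h_{p_0},h_{p_1},\ldots$. This is a slice of the Julia set of
$F$, see Subsection~\ref{ss:support}. Let $\pi:\Sigma\to J(f)$ be the usual
coding of $J(f)$ by the two inverse branches of $f$, see
Subsection~\ref{ss:base}, and let $q\approx0.2956$ be the real fixed point of
$f$. The main result of~\cite{nek} can be stated as follows.

\begin{theorem}\label{th:main}
For every $p\in J(f)$ the set $J(p)$ is a dendrite. The external rays of $J(p)$
landing at the point $z=p$ are in a natural bijection with the sequences
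$w\in\pi^{-1}(p)$. There are two of them if the orbit of $p$ contains $q$, and
one otherwise.

For $w\in\Sigma$, let $c_w:\T\to J(\pi(w))$ be the Carath\'eodory loop, with
angles measured from the ray corresponding to $w$. Let the \emph{mating} $M_w$
be obtained from two copies of $J(\pi(w))$ by gluing $c_w(t)$ in the first copy
to $c_w(-t)$ in the second, for all $t$. Then:
\begin{enumerate}
\item The curve $\gamma_w$ goes around $J(\pi(w))$. Namely,
$\gamma_w(-\e_0t)=\phi_w(c_w(t))$ for a continuous map
$\phi_w:J(\pi(w))\to\C$. Moreover, for every $k$ the dendrite is a union of
$2^k$ subdendrites, with diameters tending to zero as $k\to\infty$, which are
attached to each other along the same tree as the rooms of the maze
$\gamma_{\e_0\ldots\e_k}$.
\item There is a homeomorphism $M_w\to\C/H$ taking the point $c_w(t)$ of the
first copy to $\Gamma_w(t)$.
\item These homeomorphisms identify the bundle of all matings with
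$\Sigma\times\C/H$, and the map induced on it by $F$ with
\[(w,z)\mapsto(\sigma w,(1-\e_0i)z).\]
\end{enumerate}
\end{theorem}

The bundle in (3) carries the quotient topology coming from
$\Sigma\times\T$. The group computations of~\cite{nek}, and its last section on
tunings, are neither used nor reproved here.

The curve of a constant sequence is the twin dragon, made of two copies of
Heighway's dragon. The corresponding mating was worked out by
J.~Milnor~\cite{mil}. Arbitrary folding sequences were studied by C.~Davis and
D.~Knuth~\cite{dk}, to whom the non-overlapping and grid-filling properties of
the polygons go back. Their form on the pillowcase, our
Proposition~\ref{pr:euler}, appears in~\cite{nek}.

Two of our methods are borrowed. Constructing a Carath\'eodory loop by
successive lifts, in a metric with singularities at the post-critical points, is
due to A.~Douady and J.~Hubbard~\cite{dh}; see also~\cite{gey} for metrics with
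square root singularities. Recovering the fibers of a sphere-filling curve from
the two kinds of self-contacts of its approximations is D.~Meyer's approach to
unmating a single expanding Thurston map~\cite{mey1,mey2}. In the present
example both become very short. The metric is given by a formula, and the
parallelogram law shows that it is expanded. The self-contacts are identified
by counting the edges of a grid.

The text is arranged in the following way. Section~\ref{s:slices} constructs the
Carath\'eodory loops. In Section~\ref{s:angles} we attach a sequence of signs to
each ray landing at $p$, and show that every sequence occurs exactly once.
Section~\ref{s:folding} contains the identities for the curves that we need. In
Section~\ref{s:matings} we compare the fibers of $c_w$ and $\Gamma_w$, which
proves the theorem.

\section{Slices of the Julia set}\label{s:slices}

\subsection{The map on the base}\label{ss:base}

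The critical points of $f$ are $\pm1$, and
$-1\mapsto\infty\mapsto1\mapsto0\mapsto1$. So $f$ is hyperbolic, and $J(f)$ is a
compact subset of $\C\setminus\{0,1,-1\}$.

Each half-plane $\{\e\im p>0\}$ is mapped by $f$ conformally onto
$\Omega=\C\setminus[0,\infty)$. Let $f_\e:\Omega\to\Omega$ be the inverse
branch. Note that $f_{-1}=1/f_1$, because $f(1/p)=f(p)$. By hyperbolicity, the
lifts by $f^n$ of a path in $\Omega$ are exponentially short, and the
$f^n$-preimages of a point of $\Omega$ converge to $J(f)$ in the Hausdorff
metric. Hence the limit
\[\pi(w)=\lim_{n\to\infty}f_{\e_0}\circ\cdots\circ f_{\e_{n-1}}(z)\]
exists and does not depend on $z\in\Omega$. It defines a continuous surjection
$\pi:\Sigma\to J(f)$ with $f\circ\pi=\pi\circ\sigma$. We call $w$ a \emph{code}
of $\pi(w)$. If $w$ is a code of $p$, then the two sequences $\e w$ are codes of
the two preimages of $p$.

\subsection{An expanding metric}

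Let $p\in J(f)$ and $h_n=h_{p_n}$. The critical point of $h_n$ is
$m_n=(p_n+1)/2$, and
\[h_n(m_n)=0,\qquad h_n(0)=1,\qquad h_n(1)=h_n(p_n)=p_{n+1}.\]
The points $m_n,0,1,p_n$ are distinct. In particular, the orbit of $0$ never
meets a critical point.

We want coordinates in which the maps $h_n$ are monic. Let $Y$ be the compact
set of pairs $y=(p,\lambda)\in J(f)\times\C$ such that
$|\lambda|=\prod_{k\ge0}|m_k|^{2^{-k}}$. The formula
\[\hat f(p,\lambda)=(f(p),\lambda^2/m_0^2)\]
defines a four-to-one map of $Y$ onto itself. Write
$\hat f^n(y)=(p_n,\lambda_n)$. Throughout, a subscript $n$ refers to the object
attached to $\hat f^n(y)$, and the subscript $0$ may be dropped.

Use the coordinate $\xi=(z-m_n)/\lambda_n$ at time $n$. The points $0,1,p_n$
become $u_n,-x_n,x_n$, where
\[u_n=-\frac{p_n+1}{2\lambda_n},\qquad x_n=\frac{p_n-1}{2\lambda_n},\]
and $h_n$ becomes $P_n(\xi)=\xi^2+u_{n+1}$. The pair $(x,u)$ determines $y$, and
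\begin{equation}\label{eq:xu}
x_n^2=x_{n+1}-u_{n+1},\qquad u_n^2=-x_{n+1}-u_{n+1}.
\end{equation}
By the parallelogram law,
$|x_n|^4+|u_n|^4=2(|x_{n+1}|^2+|u_{n+1}|^2)$. So the maximum $N$ of
$|x|^2+|u|^2$ on $Y$ satisfies $N^2/2\le 2N$. Thus $N\le4$, and
\[|x_n|,\ |u_n|\le 8^{1/4}<1.7.\]
Let $B$ be the disc $|\xi|\le2$. It follows that $P_n^{-1}(B)$ lies in the
interior of $B$, and that all points with $|\xi|\ge2$ escape to infinity.

\begin{lemma}\label{lem:expand}
There is a constant $C$, independent of $y$, $n$, and $k$, such that every lift
by $P_{n+k-1}\circ\cdots\circ P_n$ of a straight segment in $B$ has length at
most $C\cdot1.03^{-k}$.
\end{lemma}

\begin{proof}
Consider the metrics $\rho_n(\xi)|d\xi|$, where
\[\rho_n(\xi)=|(\xi-u_n)(\xi-x_n)(\xi+x_n)|^{-1/2}.\]
By~\eqref{eq:xu}, the differences between $P_n(\xi)$ and
$u_{n+1},x_{n+1},-x_{n+1}$ are $\xi^2$, $\xi^2-x_n^2$, and $\xi^2-u_n^2$.
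Therefore
\[\frac{\rho_{n+1}(P_n(\xi))\,|P_n'(\xi)|}{\rho_n(\xi)}
=\frac2{|\xi+u_n|^{1/2}}\ge\frac2{\sqrt{3.7}}>1.03\qquad\text{on }B.\]
Since $Y$ is compact, the three singular points stay a definite distance apart.
Since $|t|^{-1/2}$ is locally integrable, the $\rho_n$-lengths of segments in
$B$ are then uniformly bounded. Finally, $\rho_n\ge1/8$ on $B$.
\end{proof}

\subsection{Carath\'eodory loops}

Let $K_n$ be the set of points with bounded orbits under $P_n,P_{n+1},\ldots$.
It contains $u_n$ and $\pm x_n$. It is the intersection of the sets
$B_n^k=(P_{n+k-1}\circ\cdots\circ P_n)^{-1}(B)$, each of which contains the next
in its interior.

\begin{proposition}\label{pr:loop}
There are odd maps $\psi_n:\{|\zeta|\ge1\}\to\C$, jointly continuous in $y$ and
$\zeta$, such that $\psi_n(\zeta)/\zeta\to1$ at infinity and
\begin{equation}\label{eq:psi}
\psi_n(\zeta)^2+u_{n+1}=\psi_{n+1}(\zeta^2).
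\end{equation}
The map $\psi_n$ takes $\{|\zeta|>1\}$ conformally onto $\C\setminus K_n$, and
the unit circle onto $K_n$. The set $K_n$ is a dendrite.
\end{proposition}

\begin{proof}
Put $\psi^0_n(\zeta)=2\zeta$ and
\begin{equation}\label{eq:lift}
\psi_n^{s+1}(\zeta)=\sqrt{\psi_{n+1}^s(\zeta^2)-u_{n+1}},
\end{equation}
with the branch asymptotic to a positive multiple of $\zeta$ at infinity. The
critical value $u_{n+1}$ lies in $K_{n+1}$. So, by induction on the integer $k$,
the map $\psi_n^k$ is well defined, odd, and jointly continuous. It takes
$\{|\zeta|>1\}$ conformally onto $\C\setminus B_n^k$ and the unit circle onto
$\partial B_n^k$, and $\psi_n^k(\zeta)/\zeta\to2^{2^{-k}}$ at infinity.

For $0\le s\le1$ put $\psi_n^s=(1-s)\psi_n^0+s\psi_n^1$. Then
$\psi_n^s(\zeta)=\zeta\eta$, where $\eta$ lies on the segment from $2$ to
$\sqrt{2-b}$, and $b=u_{n+1}\zeta^{-2}$. Both ends of the segment belong to the
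region $\{\re\eta>0,\ \re(\eta^2+b)\ge2\}$, which is convex, being bounded by a
branch of a hyperbola. Hence $|P_n(\psi_n^s(\zeta))|\ge2$, and $\psi_n^s$ omits
$K_n$. So~\eqref{eq:lift} defines $\psi_n^s$ for all real $s\ge0$, continuously
in $s$.

For $|\zeta|=1$, the path $\psi_n^s(\zeta)$, $k\le s\le k+1$, is a lift of a
segment in $B$. Lemma~\ref{lem:expand} and the maximum principle give
\[|\psi_n^{k+1}(\zeta)-\psi_n^k(\zeta)|\le C\cdot1.03^{-k}|\zeta|
\qquad(|\zeta|\ge1).\]
The limit $\psi_n$ of $\psi_n^k$ is therefore odd and jointly continuous, has the
stated behavior at infinity, and satisfies~\eqref{eq:psi}. The domains
$\C\setminus B_n^k$ increase to $\C\setminus K_n$. By the Carath\'eodory kernel
theorem, $\psi_n$ maps $\{|\zeta|>1\}$ conformally onto this domain.

Join the $k$th image of a point of $K_n$ to $\partial B$ by a segment, and lift
the segment. We see that the point is within $C\cdot1.03^{-k}$ of
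$\partial B_n^k$. So $K_n$ has no interior, and is the image of the unit circle
under $\psi_n$. It is thus a locally connected continuum. Having no interior and
a connected complement, it contains no Jordan curve.
\end{proof}

Return to the coordinate $z$. We have shown that $J(p_n)=m_n+\lambda_nK_n$ is a
dendrite. Its Carath\'eodory loop $c_n(t)=m_n+\lambda_n\psi_n(e^{2\pi it})$
satisfies
\begin{equation}\label{eq:c}
h_n(c_n(t))=c_{n+1}(2t),\qquad c_n(t+1/2)=2m_n-c_n(t).
\end{equation}

\section{External angles}\label{s:angles}

\subsection{Itineraries}

By uniqueness of the Riemann map, multiplying $\lambda$ by $e^{2\pi i\theta}$
replaces $c(t)$ by $c(t+\theta)$. So choosing $\lambda$ amounts to choosing the
ray of angle zero. The rays landing at the points $z=p$ thus form the compact
set
\[X=\{y\in Y:c(0)=p\}=\{y\in Y:\psi(1)=x\}.\]
It contains a point above every $p\in J(f)$, and $\hat f(X)\subset X$. For
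$y\in X$, equations~\eqref{eq:psi} and~\eqref{eq:xu} give
$\psi(i)^2=-x_1-u_1=u^2$.

\begin{defi}
The \emph{sign} of $y\in X$ is the number $\e=\pm1$ such that $\psi(\e i)=u$,
that is, $c(\e/4)=0$. The \emph{itinerary} of $y$ is the sequence
$\e_0\e_1\ldots$ of the signs of $y,\hat f(y),\ldots$.
\end{defi}

Since $u\ne0$, the sign is well defined and continuous on $X$.

\begin{lemma}\label{lem:preimages}
Every point of $X$ has exactly one preimage of each sign in $X$.
\end{lemma}

\begin{proof}
Its four preimages in $Y$ correspond to the four solutions $(\pm x,\pm u)$
of~\eqref{eq:xu}. By~\eqref{eq:psi} they all have the same map $\psi$, and
$\psi(1)^2=x^2$, $\psi(i)^2=u^2$. The preimage in $X$ of sign $\e$ is the
solution $(\psi(1),\psi(\e i))$.
\end{proof}

For $y\in X$, let $I_n\subset\T$ be the open half-circle that contains $0$ and
has the ends $\e_{n+1}/8$ and $-3\e_{n+1}/8$.

\begin{lemma}\label{lem:halves}
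Both ends of $I_n$ are mapped by $c_n$ to $m_n$. For $z\ne m_n$, the set
$c_n^{-1}(z)$ lies in $I_n$ or in $I_n+1/2$.
\end{lemma}

\begin{proof}
Both ends double to $\e_{n+1}/4$, and $m_n$ is the only preimage of
$c_{n+1}(\e_{n+1}/4)=0$. The two corresponding rays, together with $m_n$ and
$\infty$, form a Jordan curve. It meets $J(p_n)$ only at $m_n$, and separates
the rays with angles in $I_n$ from those with angles in $I_n+1/2$.
\end{proof}

\subsection{Itineraries and codes}

Call $y\in X$ \emph{one-sided} if the ray $R=\psi((1,\infty))$ does not meet the
line $\R u$. In the coordinate $z$, this is the line through $0$ and $m_0$.

\begin{lemma}\label{lem:side}
Let $y\in X$ have sign $\e$. If $\hat f(y)$ is one-sided, then $y$ is one-sided
and $\e\im p\ge0$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the open half-plane bounded by $\R u_1$ that contains $R_1$. For
$r>1$, the squares of $\psi(r)$ and $\psi(\e ir)/(\e i)$ are
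$\psi_1(r^2)-u_1$ and $\psi_1(r^2)+u_1$, so they lie in $\Pi$. The set
$\{\xi:\xi^2\in\Pi\}$ consists of two opposite open quadrants. Each of our two
curves stays in one of them, and it is the same one, since the ratio of the
curves tends to $1$ as $r\to\infty$.

Letting $r\to1$, we find the nonzero point $u/(\e i)$ in the closure of this
quadrant. Hence
\[\e\im(u/\xi)=\re\bigl(u/(\e i\xi)\bigr)>0\qquad\text{for all }\xi\in R.\]
So $y$ is one-sided. Letting $\xi\to x$ gives $\e\im(u/x)\ge0$. It remains to
note that the imaginary parts of $u/x=(1+p)/(1-p)$ and of $p$ have the same
sign.
\end{proof}

\begin{lemma}\label{lem:real}
The points of $X$ above $q$ are one-sided, and there are at least two of them.
\end{lemma}

\begin{proof}
The set $J(q)$ is symmetric about the real axis. A ray that meets this axis
coincides with its mirror image, so it is a real half-line. Such a ray cannot
land at $q$, because $0<q<1$ and $0,1\in J(q)$. So a ray landing at $q$ avoids
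the real axis, and its mirror image is a second one.
\end{proof}

\begin{proposition}\label{pr:exist}
Every $w\in\Sigma$ is the itinerary of a point of $X$ above $\pi(w)$.
\end{proposition}

\begin{proof}
The negative number $p_*=(\sqrt q-1)/(\sqrt q+1)$ belongs to $\Omega$, and
$p_*\mapsto1/q\mapsto q$. Choose $y_*\in X$ above it. By
Lemmas~\ref{lem:side} and~\ref{lem:real}, $y_*$ and all its iterated preimages
in $X$ are one-sided. By Lemma~\ref{lem:preimages}, one of its $n$th preimages
has an itinerary starting with $\e_0\ldots\e_{n-1}$. By Lemma~\ref{lem:side},
this preimage lies above $f_{\e_0}\circ\cdots\circ f_{\e_{n-1}}(p_*)$. Take a
limit point as $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $y\in X$, and suppose that $c(\theta)=p$ for some $\theta\ne0$. Then
$\theta$ is unique, and the itinerary of $y$ is eventually alternating.
\end{lemma}

\begin{proof}
Put $\theta_n=2^n\theta$, and let $\|\cdot\|$ be the distance to $0$ in $\T$.
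Since $c_n(\theta_n)=p_n=c_n(0)$, Lemma~\ref{lem:halves} gives
$\theta_n\in I_n$. In particular, $\|\theta_n\|<3/8$. The number $\|\theta_n\|$
doubles as long as it is less than $1/4$, so $\|\theta_j\|\ge1/4$ for some $j$.

If $1/4\le\|\theta_n\|<3/8$, then $\|\theta_{n+1}\|=1-2\|\theta_n\|>1/4$. Thus
\[\|\theta_{n+1}\|-1/3=-2(\|\theta_n\|-1/3)\qquad\text{for all }n\ge j,\]
which forces $\|\theta_n\|=1/3$. As $\theta_n\in I_n$, this means that
$\theta_n=-\e_{n+1}/3$. Doubling exchanges $1/3$ and $-1/3$, so the signs
alternate from then on. Finally, the itinerary determines $\theta_n$ for all
large $n$, and doubling is injective on each $I_n$. So it determines $\theta$.
\end{proof}

\begin{proposition}\label{pr:coding}
The itinerary is a bijection from the set of rays landing at $z=p$ onto the set
of codes of $p$. These sets have two elements if the orbit of $p$ contains $q$,
and one otherwise. The itinerary map $X\to\Sigma$ is a homeomorphism.
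\end{proposition}

\begin{proof}
Every $p$ has a code, and by Proposition~\ref{pr:exist} every code of $p$ is the
itinerary of a ray landing at $p$. So the first claim holds when only one ray
lands.

Suppose that more than one ray lands. By Lemma~\ref{lem:two}, there are exactly
two, and the codes of $p$ are eventually alternating. This applies to $q$, by
Lemma~\ref{lem:real}. Shifts of codes of $q$ are again codes of $q$, so both
alternating sequences are codes of $q$. It follows that the orbit of $p$
contains $q$. Conversely, if the orbit of $p$ contains $q$, then pulling back
the two alternating sequences gives two codes of $p$. So two rays land at $p$,
and these codes are their itineraries.

We have shown that $X\to\Sigma$ is a continuous bijection of compact spaces.
\end{proof}

This proves the first paragraph of Theorem~\ref{th:main}. The loop $c_w$ is the
loop $c_0$ of the point of $X$ with itinerary $w$. It depends continuously on
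$w$, and $c_n=c_{\sigma^nw}$.

\section{Paper-folding curves}\label{s:folding}

\subsection{Recursions}

For a word $v$ of length $k$, the polygon $\gamma_v$ has $2^{k+1}$ sides of
length $2^{-k/2}$. The parameters of its vertices form the set
$T_k=2^{-k-1}\Z/\Z$. Adding a letter at the end of $v$ replaces each side by the
two legs of an isosceles right triangle, as one sees by induction from the
definition of $D_v$. So the limit $\gamma_w$ exists and depends continuously on
$w$. If $w$ starts with $v$, then
\begin{equation}\label{eq:approx}
\gamma_w=\gamma_v\ \text{on }T_k,\qquad
|\gamma_w-\gamma_v|\le\tfrac12\textstyle\sum_{j\ge k}2^{-j/2}<2\cdot2^{-k/2}.
\end{equation}
For finite and infinite words alike, the definitions give
\begin{equation}\label{eq:fold}
\gamma_v(t+1/2)=1-\gamma_v(t),\qquad
\gamma_{\e v}(\pm t)=a_{\pm\e}\gamma_v(2t)\quad(0\le t\le1/4).
\end{equation}

\begin{lemma}\label{lem:lattes}
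For every non-empty finite or infinite word $v$,
\[\Gamma_v(-t)=i\,\Gamma_v(t),\qquad(1-\e i)\,\Gamma_{\e v}(t)=\Gamma_v(2t).\]
\end{lemma}

\begin{proof}
Multiplications by $i$ and $1-\e i=1/a_\e$ are well defined on $\C/H$. For
$|t|\le1/4$ we have $\gamma_v(-t)=\pm i\gamma_v(t)$ by~\eqref{eq:fold}. Then
$\gamma_v(-t-1/2)=1\mp i\gamma_v(t)$ is $H$-equivalent to
$i-i\gamma_v(t)=i\gamma_v(t+1/2)$. This proves the first identity.

The second holds on $[0,1/4]$ by~\eqref{eq:fold}, and hence on $[-1/4,0]$ by the
first. Both of its sides have period $1/2$.
\end{proof}

The direction in which a polygon runs around its maze depends on the first
letter. To make it counterclockwise, put $g_w(t)=\gamma_w(-\e_0t)$ for a finite
or infinite word $w=\e_0\e_1\ldots$.

\begin{lemma}\label{lem:g}
Let $w$ have at least two letters, and let $I$ be the open half-circle
containing $0$ with the ends $\e_1/8$ and $-3\e_1/8$. For $t\in\overline I$,
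\[g_w(t)=a_{\e_1}g_{\sigma w}(2t),\qquad
g_w(t+1/2)=1-a_{\e_1}g_{\sigma w}(2t).\]
\end{lemma}

\begin{proof}
By~\eqref{eq:fold}, changing $\e_0$ reverses $\gamma_w$ and so does not change
$g_w$. Assume then that $\e_0=\e_1=\e$, and write $a=a_\e$, $b=a_{-\e}$. Note
that $a+b=1$ and $b^2=-a^2$. We must check that
$\gamma_w(t)=a\gamma_{\sigma w}(2t)$ on $[-1/8,3/8]$.

On $[0,1/4]$ this is~\eqref{eq:fold}. Let $0\le s\le1/8$ and
$Z=\gamma_{\sigma^2w}(4s)$, so that $\gamma_{\sigma w}(2s)=aZ$ and
$\gamma_{\sigma w}(-2s)=bZ$. Then
\begin{align*}
\gamma_w(-s)&=baZ=a\gamma_{\sigma w}(-2s),\\
\gamma_w(1/4+s)&=1-b\gamma_{\sigma w}(1/2-2s)=1-b(1-bZ)=a(1-aZ)
=a\gamma_{\sigma w}(1/2+2s).\qedhere
\end{align*}
\end{proof}

\subsection{Eulerian paths}

For $k\ge1$, let $\Lambda_k$ be the square grid with the vertex set
$a_1^k\Z[i]$. It is $H$-invariant, and the centers of the half-turns in $H$ are
among its vertices. So in the graph $\Lambda_k/H$ the four corners have degree
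two, and all other vertices have degree four.

\begin{proposition}\label{pr:euler}
If $v$ has length $k\ge1$, then $\Gamma_v$ passes along every edge of
$\Lambda_k/H$ exactly once. Consequently, it visits each corner once, at a
multiple of $1/4$, and every other vertex twice.
\end{proposition}

\begin{proof}
By~\eqref{eq:fold}, the sides of $\gamma_v$ are edges of $\Lambda_k$. For $k=1$
the polygon is the boundary of $Q$, and the claim is clear.

Multiplication by $1-\e i$ is a branched double covering of $\C/H$, whose fibers
are the orbits of $z\mapsto1-z$. The preimage of $\Lambda_k/H$ is
$\Lambda_{k+1}/H$, which therefore has twice as many edges. The image of
$\Gamma_{\e v}$ is invariant under $z\mapsto1-z$. By Lemma~\ref{lem:lattes} and
induction, it is mapped onto $\Lambda_k/H$. So it is all of $\Lambda_{k+1}/H$.
The polygon has $2^{k+2}$ sides and this graph has $2^{k+2}$ edges, so no edge
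is used twice.
\end{proof}

\section{Matings}\label{s:matings}

Fix $w\in\Sigma$ and the point of $X$ with itinerary $w$. Write
$g_n=g_{\sigma^nw}$ and $\Gamma=\Gamma_w$. The half-circle of Lemma~\ref{lem:g}
for $\sigma^nw$ is the half-circle $I_n$ of Lemma~\ref{lem:halves}. This is what
ties the curves to the Julia sets.

\subsection{Dendrites and mazes}

\begin{proposition}\label{pr:factor}
If $c_0(s)=c_0(t)$, then $g_0(s)=g_0(t)$.
\end{proposition}

\begin{proof}
For $z\in J(p_n)$, let $d_n(z)$ be the diameter of $g_n(c_n^{-1}(z))$. These
numbers are uniformly bounded. By Lemmas~\ref{lem:halves} and~\ref{lem:g},
\begin{equation}\label{eq:d}
d_n(z)\le d_{n+1}(h_n(z))/\sqrt2\qquad\text{for }z\ne m_n.
\end{equation}
So $d_n(z)=0$ if the orbit of $z$ meets no critical point.

In particular, $g_{n+1}$ is constant on $c_{n+1}^{-1}(0)$, with the value
$g_{n+1}(\e_{n+1}/4)=a_{-\e_{n+1}}$. Since $a_1a_{-1}=1/2$, both formulas of
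Lemma~\ref{lem:g} give $g_n=1/2$ on $c_n^{-1}(m_n)$. So $d_n(m_n)=0$ as well.
Now~\eqref{eq:d} shows that $d_n$ vanishes at all the remaining points.
\end{proof}

As $c_0$ is a quotient map, we get $g_0=\phi_w\circ c_0$ with $\phi_w$
continuous.

Consider now the polygon $g_{\e_0\ldots\e_k}$. For $k=0$ it bounds the single
room $Q$. For $k\ge1$, by Lemma~\ref{lem:g}, it consists of two similar copies
of $g_{\e_1\ldots\e_k}$. Each is opened at the parameter $\e_1/4$, and they are
joined at the point $1/2$. By induction it runs around $2^k$ square rooms, which
are distinct by Proposition~\ref{pr:euler}. The parameters of the walls of one
room form a \emph{wall set} $W\subset\T$, a union of four closed arcs of length
$2^{-k-2}$. Two rooms are joined by a \emph{corridor} when their wall sets meet.

\begin{proposition}\label{pr:maze}
The pieces $c_0(W)$ are dendrites covering $J(p)$, and their diameters tend to
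zero as $k\to\infty$. Two pieces meet if and only if their rooms are joined by a
corridor. They then meet in a single point, whose orbit contains a critical
point. The rooms and the corridors form a tree.
\end{proposition}

\begin{proof}
We use induction on $k$. By Lemma~\ref{lem:halves}, the sets
$c_0(\overline{I_0})$ and $c_0(\overline{I_0}+1/2)$ have only $m_0$ in common.
By~\eqref{eq:c}, $h_0$ maps each of them homeomorphically onto $J(p_1)$, taking
pieces to pieces. So $J(p)$ consists of two copies of $J(p_1)$, joined at the
copies of $0=c_1(\e_1/4)$.

The orbit of $0$ contains no critical point. So, by induction, $0$ lies in only
one piece of $J(p_1)$, and $\e_1/4$ in only one wall set. Thus joining the two
dendrites creates exactly one new pair of intersecting pieces, and joining the
two mazes creates exactly one new corridor, between the corresponding rooms.
Finally, each piece is connected and is the image of four arcs of length
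$2^{-k-2}$, so its diameter is small by uniform continuity of $c_0$.
\end{proof}

This proves part (1) of Theorem~\ref{th:main}.

\subsection{The pillowcase}

Call $s,t\in\T$ \emph{linked} if $c_0(s)=c_0(t)$ or $c_0(-s)=c_0(-t)$. This is a
closed relation, and $M_w$ is the quotient of $\T$ by the equivalence relation
that it generates.

\begin{proposition}\label{pr:fibers}
We have $\Gamma(s)=\Gamma(t)$ if and only if $s$ and $t$ are joined by a finite
chain of linked parameters.
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:factor} and the identity $\Gamma(-t)=i\Gamma(t)$, linked
parameters have the same image under $\Gamma$.

For the converse, suppose first that $s\ne t$ belong to $T_k$, $k\ge1$, and that
$\Gamma(s)=\Gamma(t)$. We claim that they are linked. By
Proposition~\ref{pr:euler} and~\eqref{eq:approx}, $t$ is not a multiple of
$1/4$, and no third point of $T_k$ has the same image. So $2^{n+1}t=\pm1/4$ for
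some $n$ with $0\le n\le k-2$. Replacing $s,t$ by $-s,-t$ if necessary, assume
that $2^{n+1}t=\e_{n+1}/4$. Then
\[c_n(2^nt)=m_n=c_n(2^nt+1/2).\]
By~\eqref{eq:c}, whenever $c_{j+1}(2r)=c_{j+1}(r')$, one of the two halves of
$r'$ has the same image under $c_j$ as $r$. Applying this $n$ times, we find
$t'$ such that $c_0(t')=c_0(t)$ and $2^nt'=2^nt+1/2$. Then $t'\in T_k$,
$t'\ne t$, and $\Gamma(t')=\Gamma(t)$. So $t'=s$, which proves the claim.

Now let $s,t$ be arbitrary with $\Gamma(s)=\Gamma(t)$. For each $k$, take points
$s',t'\in T_k$ nearest to them. By~\eqref{eq:approx}, the vertices $\Gamma(s')$
and $\Gamma(t')$ of $\Lambda_k/H$ are at distance at most $6\cdot2^{-k/2}$. So
they are joined by a path of at most eight edges. By
Proposition~\ref{pr:euler}, each of these edges is traversed between two
consecutive points of $T_k$. Allowing repetitions, we obtain points
\[s'=s_0,\ t_0,\ s_1,\ t_1,\ \ldots,\ s_8,\ t_8=t'\]
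of $T_k$ such that $\Gamma(s_j)=\Gamma(t_j)$ and
$\|t_j-s_{j+1}\|\le2^{-k-1}$. By the claim, $s_j$ and $t_j$ are linked.

Let $k\to\infty$ along a subsequence for which all eighteen points converge. The
limits of $s_j$ and $t_j$ are linked, and the limits of $t_j$ and $s_{j+1}$
coincide. This is a chain from $s$ to $t$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
The image of $\Gamma_w$ contains the vertices of all the grids $\Lambda_k/H$, so
it is the whole pillowcase. Hence $(w,t)\mapsto(w,\Gamma_w(t))$ is a continuous
surjection $\Sigma\times\T\to\Sigma\times\C/H$ of compact Hausdorff spaces. By
Proposition~\ref{pr:fibers}, it makes exactly the identifications that define
the matings. So it induces a homeomorphism of the bundle of matings onto
$\Sigma\times\C/H$, and of each $M_w$ onto $\C/H$.

By~\eqref{eq:c}, the map $F$ acts on both copies of the slices as
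$(w,t)\mapsto(\sigma w,2t)$. By Lemma~\ref{lem:lattes}, this becomes
$(w,z)\mapsto(\sigma w,(1-\e_0i)z)$.
\end{proof}

\subsection{The Julia set of $F$}\label{ss:support}

The Julia set sliced in~\cite{nek} is the support of the measure of maximal
entropy $\mu$ of $F$. Let us confirm that it is equal to
\[\mathcal J=\{(z,p):p\in J(f),\ z\in J(p)\}.\]
We use the equidistribution theorem for endomorphisms of projective spaces,
see~\cite{ds}: for every point outside a certain proper algebraic set, the
uniform probability measures on its $F^n$-preimages, counted with multiplicity,
converge to $\mu$.

The set $\mathcal J$ is completely invariant. It is compact, being the image of
$\Sigma\times\T$ under $(w,t)\mapsto(c_w(t),\pi(w))$. It lies in no algebraic
curve, since it meets infinitely many lines in infinite sets. So it contains the
support of $\mu$. On the other hand, all backward orbits of
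$(w,t)\mapsto(\sigma w,2t)$ are dense, so the backward orbit of every point of
$\mathcal J$ is dense in $\mathcal J$. The support of $\mu$ is non-empty,
closed, and completely invariant, and is therefore all of $\mathcal J$.

\begin{thebibliography}{9}

\bibitem{dk}
Chandler Davis and Donald~E. Knuth.
\newblock Number representations and dragon curves, I and II.
\newblock {\em J. Recreational Math.}, 3:66--81, 133--149, 1970.

\bibitem{ds}
Tien-Cuong Dinh and Nessim Sibony.
\newblock Dynamics in several complex variables: endomorphisms of projective
spaces and polynomial-like mappings.
\newblock In {\em Holomorphic dynamical systems}, volume 1998 of {\em Lecture
Notes in Math.}, pages 165--294. Springer, Berlin, 2010.

\bibitem{dh}
Adrien Douady and John~H. Hubbard.
\newblock {\em \'Etude dynamique des polyn\^omes complexes, I}.
\newblock Publications Math\'ematiques d'Orsay, 1984.

\bibitem{gey}
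Lukas Geyer.
\newblock Expanding metrics for unicritical semihyperbolic polynomials.
\newblock arXiv:1910.12898, 2019.

\bibitem{mey1}
Daniel Meyer.
\newblock Invariant Peano curves of expanding Thurston maps.
\newblock {\em Acta Math.}, 210:95--171, 2013.

\bibitem{mey2}
Daniel Meyer.
\newblock Expanding Thurston maps as quotients.
\newblock arXiv:0910.2003, 2009.

\bibitem{mil}
John Milnor.
\newblock Pasting together Julia sets: a worked out example of mating.
\newblock {\em Experiment. Math.}, 13(1):55--92, 2004.

\bibitem{nek}
Volodymyr Nekrashevych.
\newblock Mating, paper folding, and an endomorphism of $\mathbb{PC}^2$.
\newblock {\em Conform. Geom. Dyn.}, 20:303--358, 2016. arXiv:1603.00079.

\end{thebibliography}

\end{document}
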